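\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Prescribed Ricci potential and $H$-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions on a Fano manifold are Ricci potentials, up to a diffeomorphism that matches volume forms. To a smooth function $f$ we attach a threshold $\delta$, defined by the distribution of $f$ and the volumes of divisors. If $\delta>1$, then $f$ is a Ricci potential. If $\delta<1$, it is not. If $\delta=1$, any solution is a weighted K\"ahler-Ricci soliton. As an application, we compute algebraically the infimum of $\int\Psi(e^h)\omega^n$ for every convex function $\Psi$; the $H$-functional is one case. We also show that K-semistability holds exactly when every nonconstant function is a Ricci potential in this sense.
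\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric $\omega$ in the anticanonical class of a Fano manifold carries two volume forms, $\omega^n$ and $e^h\omega^n$, where $h$ is the Ricci potential. They agree exactly when $\omega$ is K\"ahler-Einstein. He \cite{He} used their relative entropy, the $H$-functional, to measure how far apart they are. By Berndtsson's convexity theorem he bounded it below by an invariant of holomorphic vector fields, and he deduced that a K\"ahler-Ricci soliton maximizes Perelman's entropy. Dervan-Sz\'ekelyhidi \cite{DS} then computed the infimum of $H$ in terms of degenerations, and the optimal degeneration is now well understood \cite{HL2,BLXZ}. Hisamoto \cite{His} computed the infimum of $\int(e^h-1)^2\omega^n$. See \cite{Xia,Zhang} for sharp bounds in terms of geodesic rays.

Each of these theorems concerns one integral of $h$. In this paper we determine the possible functions $h$ themselves. By Yau's theorem the volume form $\omega^n$ alone is arbitrary, so the question is which \emph{pairs} of volume forms occur, up to diffeomorphism. Our main result, Theorem \ref{T-main}, says that each divisor over the manifold imposes one linear inequality on the decreasing rearrangement of $e^h$. When these inequalities hold with a uniform margin, there is no other obstruction. For $h=0$ this is the uniform Yau-Tian-Donaldson theorem \cite{BBJ}. When there is no margin, the only solutions are weighted solitons in the sense of \cite{BWN,HL1}.

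It follows that the closure of the set of rearrangements of $e^h$ is an explicit convex set. Since $e^h-1$ is a moment map \cite{Don}, this is an analogue of Kirwan's convexity theorem; compare \cite{BFR}. We also obtain the infimum of every convex integral of $e^h$, and an algebraic criterion for pointwise bounds on $h$. Valuative forms of the formulas of Dervan-Sz\'ekelyhidi and Hisamoto are two special cases, and no flow is needed.

The proof has two parts. First we minimize a modified Ding functional, in which the energy is replaced by a rearrangement invariant function of the velocity of a geodesic. Actions of this kind appear in \cite{DLR,Lem}, and our coercivity argument follows the strategy of \cite{BBJ,DZ}. The minimizer has a Ricci potential that is less spread out than the prescribed one. Second we pass to an exact smooth solution. The idea of composing the data with a rapidly mixing diffeomorphism is due to Kazdan-Warner \cite{KW}. Their inverse function theorem in $L^p$ is not available for the Monge-Amp\`ere operator. We replace it by a degree argument for a coupled real and complex Monge-Amp\`ere system.

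The result has two limits. Our diffeomorphisms match volume forms, and we do not prove that they can be chosen to match symplectic forms. Also, in the borderline case we reduce the problem to the existence of weighted solitons, and we add nothing to \cite{HL1} on that question.

The paper is arranged as follows. Section 2 proves the main theorem and its applications, assuming a criterion for coercivity. Section 3 proves that criterion using geodesic rays.

\section{Ricci potential and $H$-functional}

\subsection{Ricci potentials on Fano manifolds}
Let $M$ be a Fano manifold of dimension $n$. All K\"ahler metrics lie in $2\pi c_1(M)$, and $dV_\omega=\omega^n/\int_M\omega^n$. The Ricci potential $h=h_\omega$ and the $H$-functional are given by
\[
Ric(\omega)-\omega=\ddb h,\qquad \int_Me^hdV_\omega=1,\qquad H(\omega)=\int_Mhe^hdV_\omega .
\]
A \emph{profile} is a nonincreasing function $r\geq0$ on $(0,1)$ with integral $1$. The profile of a probability density is its decreasing rearrangement. We write $r_\omega$ for the profile of $e^{h_\omega}$ with respect to $dV_\omega$. We write $r'\prec r$ if $\int_0^sr'\leq\int_0^sr$ for all $s$. Equivalently, $\int\Psi(r')\leq\int\Psi(r)$ for all convex $\Psi$.

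Let $D$ be a prime divisor on a smooth birational model of $M$, with log discrepancy $A(D)$. Put
\[
v_D(x)=\frac{\vol(-K_M-xD)}{\vol(-K_M)},\qquad T(D)=\sup\{x:v_D(x)>0\}.
\]
Define the increasing function $\Lambda_D$ on $(0,1)$ by $v_D(\Lambda_D(s))=1-s$. For $0\leq x\leq T=T(D)$ we have
\begin{equation}\label{E-vol}
(1-x/T)^n\leq v_D(x)\leq1-(x/T)^n,\qquad T(D)\leq A(D)/\alpha .
\end{equation}
Here $\alpha>0$ is Tian's invariant \cite{BJ}. For the first two inequalities, take an Okounkov body whose first coordinate is $\mathrm{ord}_D$. Its part over $[x,T]$ has relative volume $v_D(x)$ \cite{LM}. Now shrink the body towards a point over $T$, or towards a point over $0$. In particular $\Lambda_D(s)\leq T(D)s^{1/n}$.

For a profile $r$ we define
\[
S(r,D)=\int_0^1r(s)\Lambda_D(s)\,ds,\qquad \delta(r)=\inf_D\frac{A(D)}{S(r,D)} .
\]
Then $\delta(1)$ is the usual stability threshold, and $M$ is K-semistable if and only if $\delta(1)\geq1$ \cite{Fuj,Li}. By \eqref{E-vol}, the function $r\mapsto1/\delta(r)$ is convex and Lipschitz in $L^1$.

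Let $\mu$ be a smooth positive volume form of mass $1$, and let $f\in C^\infty(M)$ satisfy $\int e^fd\mu=1$. We say that $\omega$ \emph{realizes} $(f,\mu)$ if there is a diffeomorphism $\Phi$, isotopic to the identity, such that
\[
dV_\omega=\Phi^*\mu,\qquad h_\omega=f\circ\Phi .
\]
A \emph{Killing potential} is a real function whose $(1,0)$-gradient is holomorphic. Our main result is the following.

\begin{thm}\label{T-main}
Let $r$ be the profile of $e^f$ with respect to $\mu$.
\begin{enumerate}
\item If $\delta(r)>1$, then some K\"ahler metric realizes $(f,\mu)$.
\item If $\omega$ realizes $(f,\mu)$, then $\delta(r)\geq1$. Equality holds if and only if $h_\omega$ is a nonincreasing function of a nonconstant Killing potential of $\omega$.
\end{enumerate}
\end{thm}

The metrics in the equality case are weighted solitons. A nontrivial K\"ahler-Ricci soliton is the case where $h_\omega$ is itself a Killing potential.

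Let $\Delta=\tr_\omega\ddb$. We scale the real gradient $\nabla$ so that $\mathrm{div}\,\nabla=\Delta$, and we let $\Delta_hu$ be the divergence of $\nabla u$ with respect to $e^hdV_\omega$.

\begin{prop}[Futaki \cite{Fut}]\label{P-Futaki}
The nonzero eigenvalues of $-\Delta_h$ on real functions are at least $1$. An eigenfunction with eigenvalue $1$ is a Killing potential.
\end{prop}

\subsection{Modified $\cF$-functional}
Fix a metric $\omega_0$, with volume form $dV_0$ and Ricci potential $h_0$. Let $\cE^1$ be the space of $\omega_0$-psh functions of finite energy. For $\phi\in\cE^1$ let $dV_\phi$ be the normalized Monge-Amp\`ere measure. Let $E$ be the energy, with $dE=dV_\phi$ and $E(0)=0$. Put
\[
\cL(\phi)=-\log\int_Me^{h_0-\phi}dV_0,\qquad \nu_\phi=e^{\cL(\phi)+h_0-\phi}dV_0 .
\]
If $\omega_\phi=\omega_0+\ddb\phi$ is a K\"ahler metric, then $\nu_\phi=e^{h_{\omega_\phi}}dV_\phi$.

We write $P(w)$ for the largest $\omega_0$-psh function below $w$, and $P(\phi,\psi)=P(\min(\phi,\psi))$. Let $u_t$, $0\leq t\leq1$, be the geodesic from $0$ to $\phi$. Its initial velocity is $\dot u=\inf_{t>0}u_t/t$. Both $u_t$ and $\dot u$ are increasing in $\phi$, and both pass to decreasing limits in $\cE^1$. We shall use the following known facts; see \cite{Dar1,Dar2} for (1) and (2), and \cite{BBGZ} for (3) and (4).

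\begin{prop}\label{P-known}
Let $\phi,\phi',\psi\in\cE^1$.
\begin{enumerate}
\item $\sup u_t=t\sup\phi$ and $E(\phi)=\int\dot u\,dV_0$. For $\tau\in\R$ we have $E(P(\phi,\tau))=\int\min(\dot u,\tau)\,dV_0$.
\item If $\phi'\leq\phi$, then $E(P(\phi,\psi))-E(P(\phi',\psi))\leq E(\phi)-E(\phi')$.
\item For $w\in C^0(M)$, $E(P(\phi+\e w))=E(\phi)+\e\int w\,dV_\phi+o(\e)$.
\item The set $\{\sup\phi=0,\ E(\phi)\geq-C\}$ is compact in $L^1$, and $\cL$ is continuous on it. Moreover $e^{-\phi}\in L^p$ for all finite $p$.
\end{enumerate}
\end{prop}

\begin{thm}[Berndtsson \cite{Bern}]\label{T-Bern}
The functional $\cL$ is convex along subgeodesics in $\cE^1$. If it is affine along a bounded geodesic starting at $0$, then the geodesic is generated by a holomorphic vector field, and its initial velocity is a Killing potential of $\omega_0$.
\end{thm}

A nonempty set $\cC$ of profiles is \emph{admissible} if it satisfies three conditions. It is convex and closed in $L^1$. Its members satisfy $c\leq r\leq1/c$ for a fixed $c>0$. With each $r$, it contains every profile $r'\prec r$.

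Let $\xi$ be an integrable function on a probability space, with increasing rearrangement $\xi_*$. Put
\[
S_\cC(\xi)=\inf_{r\in\cC}\int_0^1r\,\xi_*,\qquad S_\cC(D)=\inf_{r\in\cC}S(r,D),\qquad \delta_\cC=\inf_D\frac{A(D)}{S_\cC(D)} .
\]
The basic example is $\cC(r)=\{r':r'\prec r\}$, where $r$ is bounded above and away from zero. For this set both infima over $\cC$ are attained at $r$, so $\delta_{\cC(r)}=\delta(r)$.

Regarding $\dot u$ as a function on $(M,dV_0)$, we define
\[
E_\cC(\phi)=S_\cC(\dot u),\qquad \cF_\cC=\cL-E_\cC .
\]
For $\cC=\{1\}$ this is Ding's functional. In general $E_\cC(\phi+b)=E_\cC(\phi)+b$ for constants $b$, and $E_\cC(u_t)=tE_\cC(\phi)$. So $\cF_\cC$ is invariant under constants and convex along geodesics starting at $0$. Chebyshev's inequality gives $E_\cC\leq E$. Proposition \ref{P-known}(1) gives
\begin{equation}\label{E-mono}
0\leq E_\cC(\psi)-E_\cC(\phi)\leq c^{-1}(E(\psi)-E(\phi))\qquad\text{if }\phi\leq\psi .
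\end{equation}
If $\phi_j\to\phi\in\cE^1$ in $L^1$, then $(\sup_{k\geq j}\phi_k)^*$ decreases to $\phi$. Hence \eqref{E-mono} shows that $E_\cC$ is upper semicontinuous.

We call $\cF_\cC$ \emph{coercive} if $\cF_\cC(\phi)\geq\e(\sup\phi-E(\phi))-C$ on $\cE^1$ for some $\e,C>0$. The following is proved in Section 3.

\begin{thm}\label{T-geodesic}
Let $\cC$ be admissible.
\begin{enumerate}
\item If $\cF_\cC$ is bounded below, then $\delta_\cC\geq1$.
\item $\cF_\cC$ is coercive if and only if $\delta_\cC>1$.
\item If $\cF_\cC$ is not coercive, then $\cF_\cC(\phi)\leq0$ for some nonconstant $\phi\in\cE^1$.
\end{enumerate}
\end{thm}

The next lemma takes the place of an Euler-Lagrange equation.

\begin{lem}\label{L-EL}
Suppose $\phi$ minimizes $\cF_\cC$ on $\cE^1$. Then $\phi$ is continuous and $\nu_\phi=g\,dV_\phi$, where the profile of $g$ with respect to $dV_\phi$ lies in $\cC$.
\end{lem}

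\begin{proof}
For $0<p\leq1$ put
\[
Q_p(\xi)=\int_0^p\xi_*=\sup_{\tau\in\R}\Big[\int\min(\xi,\tau)-(1-p)\tau\Big].
\]
Every $r\in\cC$ has the form $r(s)=\kappa_r([s,1])$ for a positive measure $\kappa_r$ of mass at most $1/c$. Then $\int r\xi_*=\int Q_p(\xi)\,d\kappa_r(p)$.

Let $w\in C^0(M)$, $\e>0$ and $\psi=P(\phi+\e w)$. Let $\dot u$ and $\dot v$ be the velocities of the geodesics from $0$ to $\phi$ and to $\psi$. For $\sigma,\tau\in\R$, apply Proposition \ref{P-known}(2) to the pair $P(\phi,\tau)+\e\sigma\leq\phi+\e\sigma$. We obtain
\begin{align*}
E(P(\psi,\tau+\e\sigma))&\geq E\big(P(\psi,P(\phi,\tau)+\e\sigma)\big)\\
&\geq E(P(\phi,\tau))+E\big(P(\phi+\e\min(w,\sigma))\big)-E(\phi).
\end{align*}
The functions $\min(w,\sigma)$ with $\min w\leq\sigma\leq\max w$ form a compact subset of $C^0(M)$. Also $E\circ P$ is $1$-Lipschitz in the sup norm. So the error in Proposition \ref{P-known}(3) is uniform in these $\sigma$. Subtract $(1-p)(\tau+\e\sigma)$, use Proposition \ref{P-known}(1), and take the supremum over $\sigma$ and $\tau$. This gives
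\[
Q_p(\dot v)\geq Q_p(\dot u)+\e Q_p(w)-o(\e)
\]
uniformly in $p$, where $w$ is rearranged with respect to $dV_\phi$. Integrating against $\kappa_r$ and taking the infimum over $r$, we get
\[
E_\cC(\psi)\geq E_\cC(\phi)+\e S_\cC(w)-o(\e).
\]
On the other hand $\cL(\psi)\leq\cL(\phi+\e w)=\cL(\phi)+\e\int w\,d\nu_\phi+o(\e)$. Since $\phi$ is a minimizer,
\begin{equation}\label{E-EL}
\int_Mw\,d\nu_\phi\geq S_\cC(w).
\end{equation}

Taking $w\geq0$ and then $w\leq0$, we see that $\nu_\phi=g\,dV_\phi$ with $c\leq g\leq1/c$. So $dV_\phi$ has a density in $L^2$, and $\phi$ is continuous \cite{Kol}. By density, \eqref{E-EL} holds for all $w\in L^2(dV_\phi)$.

Consider the set of densities on $(M,dV_\phi)$ whose profile lies in $\cC$. It is closed in $L^2$. It is convex, because the profile of an average is $\prec$ the average of the profiles. Since $dV_\phi$ has no atoms, the infimum of the pairing with $w$ over this set is $S_\cC(w)$. By \eqref{E-EL} and the Hahn-Banach theorem, $g$ belongs to the set.
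\end{proof}

\begin{prop}\label{P-approx}
If $\delta_\cC>1$, there are $r\in\cC$ and K\"ahler metrics $\omega_j$ such that $r_{\omega_j}\to r$ in $L^1$ and
\[
\inf r-o(1)\leq e^{h_{\omega_j}}\leq\sup r+o(1).
\]
\end{prop}

\begin{proof}
By Theorem \ref{T-geodesic}(2), Proposition \ref{P-known}(4) and semicontinuity, $\cF_\cC$ has a minimizer $\phi$. Let $g$ be as in Lemma \ref{L-EL}, and let $r$ be its profile. Choose smooth $g_j\to g$ almost everywhere with $\inf r\leq g_j\leq\sup r$. Choose smooth $f_j\to\phi$ uniformly. By Yau's theorem we can solve
\[
dV_{\phi_j}=c_j\,g_j^{-1}e^{h_0-f_j}dV_0,\qquad \sup\phi_j=\sup\phi .
\]
These densities are uniformly bounded and converge almost everywhere to that of $dV_\phi$. So $\phi_j\to\phi$ uniformly \cite{Kol}. Therefore $\nu_{\phi_j}/dV_{\phi_j}=(1+o(1))g_j$ uniformly, and both assertions follow for $\omega_j=\omega_{\phi_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}

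\begin{proof}[Proof of Theorem \ref{T-main}]
We begin with (2). Take $\omega_0=\omega$ and $\cC=\cC(r)$, and note that $r=r_\omega$. For bounded $\phi$, Theorem \ref{T-Bern} and the Hardy-Littlewood rearrangement inequality give
\begin{equation}\label{E-HL}
\cF_\cC(\phi)\geq\int_M\dot u\,e^{h_0}dV_0-\int_0^1r\,\dot u_*\geq0 .
\end{equation}
By decreasing approximation, $\cF_\cC\geq0$ on $\cE^1$. Hence $\delta(r)\geq1$ by Theorem \ref{T-geodesic}(1).

Suppose $\delta(r)=1$. By Theorem \ref{T-geodesic} there is a nonconstant $\phi$ with $\cF_\cC(\phi)=0$. It is a minimizer, so it is continuous by Lemma \ref{L-EL}. By convexity $\cF_\cC$ vanishes along the geodesic from $0$ to $\phi$, so $\cL$ is affine there. By Theorem \ref{T-Bern}, $\theta=\dot u$ is a nonconstant Killing potential. Equality in \eqref{E-HL} means that
\[
(\theta(x)-\theta(y))(h_0(x)-h_0(y))\leq0\qquad\text{for all }x,y\in M .
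\]
If $\theta(x)=\theta(y)$ and $h_0(x)<h_0(y)$, this forces $x$ to be a local minimum of $\theta$ and $y$ a local maximum. Local extrema of a Killing potential are global, so $\theta$ would be constant. Hence $h_0$ is a nonincreasing function of $\theta$.

Conversely, suppose $h_0$ is a nonincreasing function of a nonconstant Killing potential $\theta$. The gradient flow of $\theta$ generates a geodesic ray with velocity $\theta$, along which $\cL$ is affine. Both inequalities in \eqref{E-HL} are equalities on this ray. So $\cF_\cC$ is not coercive, and $\delta(r)=1$.

We turn to (1). If $f=0$, the minimizer of $\cF_{\{1\}}$ is a weak K\"ahler-Einstein metric. It is smooth \cite{BBGZ}, and Moser's theorem provides $\Phi$. So assume that $f$ is nonconstant.

For small $\e>0$ the profile $r_\e=(1-\e)r+\e$ still has $\delta(r_\e)>1$. Let $\omega_j$ be given by Proposition \ref{P-approx} for $\cC(r_\e)$. By Lemma \ref{L-generic} below, we may perturb $\omega_j$ so that it has no nonconstant Killing potential. We claim that for large $j$
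\[
\int_0^sr_{\omega_j}\leq\int_0^sr\qquad\text{for all }s .
\]
Since $\sup r_\e<\sup r$ and $\inf r_\e>\inf r$, the pointwise bounds in Proposition \ref{P-approx} give this for $s$ in fixed neighborhoods of $0$ and $1$. On the rest of the interval, $\int_0^sr_\e$ is smaller than $\int_0^sr$ by a definite amount, and the claim follows from the convergence in $L^1$.

We have found a metric $\omega$ without nonconstant Killing potentials such that $r_\omega\prec r$. Put $\nu=e^{h_\omega}dV_\omega$. Lemma \ref{L-mix} below gives diffeomorphisms $\Phi_j$ with
\[
\Phi_j^*(e^f\mu)=\nu,\qquad \mu_j:=\Phi_j^*\mu\to dV_\omega\ \text{ weakly}.
\]
The densities $\mu_j/\nu=e^{-f}\circ\Phi_j$ are uniformly bounded. So for large $j$, Lemma \ref{L-open} below gives a metric $\omega'$ and a diffeomorphism $N$ with
\[
dV_{\omega'}=N^*\mu_j,\qquad e^{h_{\omega'}}dV_{\omega'}=N^*\nu .
\]
Then $\omega'$ realizes $(f,\mu)$, with $\Phi=\Phi_j\circ N$.
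\end{proof}

It remains to prove the three lemmas just used.

\begin{lem}\label{L-generic}
Metrics without nonconstant Killing potentials are dense in the $C^\infty$ topology.
\end{lem}

\begin{proof}
Let $d$ be the real dimension of the space of holomorphic vector fields. Each such field $\xi$ has a complex potential $\theta_\xi$ with respect to $\omega$, which we choose linearly in $\xi$. Its potential with respect to $\omega+\ddb\phi$ is $\theta_\xi+\xi(\phi)$. We must arrange that $\mathrm{Im}(\theta_\xi+\xi(\phi))$ is nonconstant for every $\xi\neq0$.

Choose a finite set $Z\subset M$ such that every $\xi\neq0$ is nonzero at more than $d$ points of $Z$. Fix $\xi$ of norm $1$ and $b\in\R$. The equations $\mathrm{Im}(\theta_\xi+\xi(\phi))=b$ on $Z$ confine $(d\phi(x))_{x\in Z}$ to a set that is empty or affine of codimension greater than $d$. The pairs $(\xi,b)$ form a $d$-dimensional family. So the union of these sets is semialgebraic of positive codimension, and an arbitrarily small $\phi$ avoids it.
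\end{proof}

\begin{lem}\label{L-mix}
Suppose $r_\omega\prec r$, where $r$ is the profile of $e^f$ with respect to $\mu$. Then there are diffeomorphisms $\Phi_j$, isotopic to the identity, such that $\Phi_j^*(e^f\mu)=e^{h_\omega}dV_\omega$ and $\Phi_j^*\mu\to dV_\omega$ weakly.
\end{lem}

\begin{proof}
Write $h=h_\omega$ and $\nu=e^hdV_\omega$. By Moser's theorem we may assume $e^f\mu=\nu$. If $\Theta$ is convex on $(0,\infty)$, so is $x\Theta(1/x)$. Hence the hypothesis gives
\[
\int_M\Theta(e^{-h})\,d\nu\leq\int_M\Theta(e^{-f})\,d\nu\qquad\text{for all convex }\Theta .
\]
By \cite{Ryff}, $e^{-h}$ is the image of $e^{-f}$ under a doubly stochastic operator on $(M,\nu)$. Such an operator is a weak limit of compositions with invertible measure preserving maps \cite{Brown}.

Any two finite measurable partitions with corresponding measures equal can be matched, up to a set of arbitrarily small measure, by a $\nu$-preserving diffeomorphism isotopic to the identity. This is the Basic Lemma of \cite{Kat}, applied to a symplectic form with volume form $\nu$. So there are such diffeomorphisms $\Phi_j$ with $e^{-f}\circ\Phi_j\to e^{-h}$ weakly in $L^2(\nu)$. Then $\Phi_j^*\mu=(e^{-f}\circ\Phi_j)\nu$ converges weakly to $dV_\omega$.
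\end{proof}

\begin{lem}\label{L-open}
Suppose $\omega$ has no nonconstant Killing potential, and let $\nu=e^{h_\omega}dV_\omega$. Let $\mu_j\leq C\,dV_\omega$ be smooth positive volume forms of mass $1$ that converge weakly to $dV_\omega$. Then for each large $j$ there are a K\"ahler metric $\omega'$ and a diffeomorphism $N$, isotopic to the identity, with $dV_{\omega'}=N^*\mu_j$ and $e^{h_{\omega'}}dV_{\omega'}=N^*\nu$.
\end{lem}

\begin{proof}
Take $\omega_0=\omega$, and normalize all potentials to have $\nu$-mean zero. For a probability measure $m$ with bounded density, let $Y(m)$ be the solution $\psi$ of $dV_\psi=m$. By \cite{Kol} there is $\beta\in(0,1/2)$ such that $Y(m)$ is bounded in $C^{2\beta}$ in terms of a bound for the density.

\emph{Step 1. A fixed point problem.} The formula for $\nu_\phi$ makes sense for every continuous $\phi$. For $\phi$ small in $C^\beta$ we solve
\begin{equation}\label{E-Moser}
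N_\phi^*\nu=\nu_\phi,\qquad N_\phi=\exp(\nabla u),
\end{equation}
for $u$ small in $C^{2,\beta}$; compare \cite{DM}. This is an elliptic equation of real Monge-Amp\`ere type. Its linearization at $0$ is $\Delta_hu=-\phi$, so the implicit function theorem applies. The map $N_\phi$ is a diffeomorphism that is $C^1$-close to the identity. Differentiating \eqref{E-Moser} once and applying the linear Schauder estimate, we get
\begin{equation}\label{E-tame}
\|u\|_{C^{3,\beta}}\leq C(1+\|\phi\|_{C^{1,\beta}}).
\end{equation}
The constant is uniform, because the coefficients are bounded in $C^\beta$. More generally, $\phi\in C^{k,\beta}$ implies $u\in C^{k+2,\beta}$. Put
\[
m_t=(1-t)dV_0+t\mu_j,\qquad T_t(\phi)=Y(N_\phi^*m_t),\qquad 0\leq t\leq1 .
\]
A smooth fixed point $\phi$ of $T_1$ proves the lemma, with $\omega'=\omega_\phi$ and $N=N_\phi$.

\emph{Step 2. There are no fixed points on a small sphere.} By the implicit function theorem, $T_0$ is a $C^1$ map from a neighborhood of $0$ in $C^\beta$ to $C^{2,\beta}$, and $T_0(0)=0$. Its derivative at $0$ sends $\phi$ to the solution of $\Delta\psi=\Delta u$, where $\Delta_hu=-\phi$. Thus $dT_0=-\Delta_h^{-1}$. By Proposition \ref{P-Futaki} and the hypothesis, $I-dT_0$ is invertible. So there are $\rho,c_0>0$ with
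\[
\|\phi-T_0\phi\|_{C^\beta}\geq c_0\|\phi\|_{C^\beta}\qquad\text{on }B=\{\|\phi\|_{C^\beta}\leq\rho\}.
\]

We claim that $T_t\phi-T_0\phi\to0$ in $C^\beta$ as $j\to\infty$, uniformly for $\phi\in B$ and $t\in[0,1]$. Take any sequences $\phi_j\in B$ and $t_j$. Both $T_{t_j}\phi_j$ and $T_0\phi_j$ are bounded in $C^{2\beta}$, so along a subsequence both converge in $C^\beta$. The maps $N_{\phi_j}^{-1}$ are equicontinuous, so $N_{\phi_j}^*(m_{t_j}-dV_0)\to0$ weakly. The two limits therefore have the same Monge-Amp\`ere measure, and they are equal. This proves the claim.

From now on we fix $j$ so large that no $T_t$ has a fixed point on $\partial B$. Constants may now depend on $j$.

\emph{Step 3. An a priori estimate.} Let $\phi\in B\cap C^{2,\beta}$ be a fixed point of $T_t$. With $G_t=\log(m_t/\nu)$, it satisfies
\[
F:=\log\frac{\omega_\phi^n}{\omega^n}=h_0-\phi+\cL(\phi)+G_t\circ N_\phi .
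\]
Bootstrapping between this equation and \eqref{E-Moser} shows that $\phi$ is smooth. The function $F$ is uniformly bounded.

Let $q=\tr_\omega\omega_\phi$ and $K=\max q\geq n$. Linear elliptic theory gives $\|\phi\|_{C^{1,\beta}}\leq CK$. Since $N_\phi$ is bounded in $C^1$, \eqref{E-tame} gives $\|G_t\circ N_\phi\|_{C^2}\leq CK$. Hence $|\Delta F|\leq CK$. The Aubin-Yau inequality now reads
\[
\Delta_{\omega_\phi}\log q\geq-CK/q-C_1\tr_{\omega_\phi}\omega .
\]
Consider a maximum point of $\log q-(C_1+1)\phi$. There $q\geq K/C$, because $|\phi|\leq\rho$. So $\tr_{\omega_\phi}\omega\leq C$ at that point. Since $F$ is bounded, $q\leq C$ there as well, and hence $K\leq C$.

It follows that $F$ is bounded in $C^{1,\beta}$. The Evans-Krylov estimate, in the form of \cite{Wang}, and the Schauder estimates give $\|\phi\|_{C^{2,\beta}}<R$, with $R$ independent of $t$.

\emph{Step 4. The degree.} Let
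\[
\mathcal O=\{\phi\in C^{2,\beta}:\|\phi\|_{C^\beta}<\rho,\ \|\phi\|_{C^{2,\beta}}<R\}.
\]
On its closure, the densities of $N_\phi^*m_t$ are bounded in $C^{2,\beta}$ and bounded away from zero. By Yau's estimates, $T_t$ is a homotopy of compact maps into $C^{2,\beta}$. By Steps 2 and 3 it has no fixed point on $\partial\mathcal O$. The only fixed point of $T_0$ is $0$, and it is nondegenerate. So the Leray-Schauder degree of $I-T_1$ on $\mathcal O$ is $\pm1$, and $T_1$ has a fixed point.
\end{proof}

\subsection{$H$-functional and other convex integrals}
For small $\eta>0$ consider the profile $r_0=(1-\eta)\eta^{-1}1_{(0,\eta)}+\eta$. It satisfies $S(r_0,D)\leq(\eta^{1/n}+\eta)T(D)$. Using \eqref{E-vol}, we fix $\eta$ so that $\delta(r_0)\geq2$.

\begin{cor}\label{C-closure}
The closure in $L^1(0,1)$ of the set of all $r_\omega$ is the convex set of profiles $r$ with $S(r,D)\leq A(D)$ for all $D$.
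\end{cor}

\begin{proof}
This set is closed, and it contains every $r_\omega$ by Theorem \ref{T-main}(2). If $r$ belongs to it, then $\delta((1-\e)r+\e r_0)>1$. Profiles of smooth positive densities are dense among all profiles, and $1/\delta$ is continuous. Now apply Theorem \ref{T-main}(1).
\end{proof}

\begin{thm}\label{T-convex}
Let $\Psi:(0,\infty)\to\R$ be convex, and let $\Psi^*(y)=\sup_{x>0}(xy-\Psi(x))$. Then
\[
\inf_\omega\int_M\Psi(e^{h_\omega})\,dV_\omega=\sup_D\ \sup_{a\geq0,\,b\in\R}\Big[b-aA(D)-\int_0^1\Psi^*(b-a\Lambda_D(s))\,ds\Big].
\]
\end{thm}

\begin{proof}
Let $I(D)$ be the infimum of $\int\Psi(r)$ under the constraints $\int r=1$ and $\int r\Lambda_D\leq A(D)$. Here $r$ ranges over functions bounded above and away from zero. By rearrangement we may restrict to profiles.

As a function of the two right hand sides, this infimum is convex. It is finite near $(1,A(D))$, by Jensen's inequality and because $\Lambda_D(0+)=0$. So it has a subgradient $(b,-a)$ there, with $a\geq0$. Minimizing the Lagrangian pointwise shows that $I(D)$ equals the inner supremum in the statement.

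Put $I=\sup_DI(D)$. By Theorem \ref{T-main}(2), $\int\Psi(r_\omega)\geq I$ for every $\omega$. For the reverse inequality, fix $\e\in(0,1)$ and choose $p\in(0,1)$ with $p^{1/n}\leq\alpha\e/4$. For each $D$, take a profile $r$ with $S(r,D)\leq A(D)$ and $\int\Psi(r)\leq I+\e$. Replace $r$ on $(0,p)$ by its average there, and call the result $r'$. Then $r'\leq1/p$ and $\int\Psi(r')\leq I+\e$. Moreover
\[
S(r',D)\leq A(D)+\Lambda_D(p)\leq(1+\e/4)A(D).
\]
So $r_D=(1-\e)r'+\e r_0$ satisfies $S(r_D,D)\leq(1-\e/4)A(D)$.

For a $c>0$ independent of $D$, all the $r_D$ lie in the admissible set
\[
\cC=\Big\{r:\ c\leq r\leq1/c,\ \ \int\Psi(r)\leq(1-\e)(I+\e)+\e\int\Psi(r_0)\Big\}.
\]
Hence $\delta_\cC>1$. Apply Proposition \ref{P-approx} and let $\e\to0$.
\end{proof}

For $\Psi(x)=x\log x$ we obtain
\[
\inf_\omega H(\omega)=\sup_{D,\,a\geq0}\Big[-aA(D)-\log\int_0^1e^{-a\Lambda_D(s)}ds\Big],
\]
which is the valuative form of the theorem of \cite{DS}. The choice $\Psi(x)=(x-1)^2$ gives the infimum studied in \cite{His}. Theorem \ref{T-convex} applies equally to all $L^p$ norms of $e^h-1$ with $1\leq p<\infty$, to the R\'enyi entropies, and to the reverse entropy $-\int h\,dV_\omega$.

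\begin{cor}\label{C-last}
\begin{enumerate}
\item $M$ is K-semistable if and only if every pair $(f,\mu)$ with $f$ nonconstant is realized.
\item Let $0\leq a<1<b$. Let $r_{a,b}$ be the profile equal to $b$ on $(0,\frac{1-a}{b-a})$ and to $a$ elsewhere. There is a metric with $a<e^{h_\omega}<b$ on $M$ if and only if $\delta(r_{a,b})>1$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose two profiles satisfy $\int_0^s(r-r')\geq c\min(s,1-s)$ for all $s$, with $c>0$. By \eqref{E-vol}, both $v_D$ and $1-v_D$ are at least $3^{-n}$ on the middle third of $[0,T(D)]$. Hence
\[
S(r',D)-S(r,D)=\int_0^{T(D)}\!\!\int_0^{1-v_D(x)}(r-r')\,ds\,dx\geq3^{-n-1}c\,T(D).
\]
Since $T(D)\geq S(r,D)$, it follows that $\delta(r')\geq1$ implies $\delta(r)>1$.

For (1), apply this with $r'=1$ and any nonconstant $r$, and use Theorem \ref{T-main}(1). The converse follows from Theorem \ref{T-main}(2) by letting $f\to0$.

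For (2), if such a metric exists, apply the same remark with $r'=r_\omega$ and $r=r_{a,b}$. Conversely, approximate $r_{a,b}$ in $L^1$ by the profile of a smooth density with values in $(a,b)$, and use Theorem \ref{T-main}(1).
\end{proof}

\section{Ricci potential and geodesic stability}

In this section we prove Theorem \ref{T-geodesic}. For an $\omega_0$-psh function $\psi$, let $\ell_D(\psi)\in[0,T(D)]$ be the generic Lelong number of its pullback along $D$. It is normalized so that $\log|y|^2$ has Lelong number $1$ along $\{y=0\}$. We use two standard facts. If $\psi\in\cE^1$, then $\ell_D(\psi)=0$ for all $D$ \cite{BBJ}. If $e^{-\psi}$ is not integrable and $\eta>0$, then $\ell_D(\psi)\geq(1-\eta)A(D)$ for some $D$ \cite{BFJ}.

For $0\leq x<T(D)$, let $\psi^D_x$ be the largest $\omega_0$-psh function $\psi\leq0$ with $\ell_D(\psi)\geq x$. Put
\[
w^D_t=\Big(\sup_{0\leq x<T(D)}(\psi_x^D+tx)\Big)^*,\qquad t\geq0 .
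\]

\begin{prop}[\cite{RWN}; see also \cite{DZ,Fin}]\label{P-ray}
The path $w^D_t$ is a geodesic ray starting at $0$, with $w^D_t\geq0$ and $\sup w_t^D=tT(D)$. The set where its initial velocity is at least $x$ has $dV_0$-measure $v_D(x)$.
\end{prop}

Thus the increasing rearrangement of the velocity is $\Lambda_D$, and
\begin{equation}\label{E-ray}
E_\cC(w_t^D)=tS_\cC(D),\qquad \sup w^D_t-E(w_t^D)=t\int_0^{T(D)}(1-v_D)\geq\frac{tT(D)}{n+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-geodesic}]
Let $y$ be a local equation for $D$ near a general point. There $\psi_x^D\leq x\log|y|^2+C$, uniformly in $x$. So $w_t^D\leq C$ on the set $\{|y|^2\leq e^{-t}\}$, whose $dV_0$-measure is at least $C^{-1}e^{-tA(D)}$. Hence $\cL(w_t^D)\leq tA(D)+C$, and
\[
\cF_\cC(w_t^D)\leq t\big(A(D)-S_\cC(D)\big)+C .
\]
This proves (1). If $\cF_\cC$ is coercive with constant $\e$, then \eqref{E-ray} gives
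\[
A(D)-S_\cC(D)\geq\frac{\e T(D)}{n+1}\geq\frac{\e S_\cC(D)}{n+1}.
\]
So $\delta_\cC>1$, which is one direction of (2).

Now suppose that $\cF_\cC$ is not coercive. Choose $\phi_j$ with
\[
\sup\phi_j=0,\qquad E(\phi_j)=-t_j,\qquad \cF_\cC(\phi_j)\leq t_j/j-j .
\]
Since $\cF_\cC(\phi_j)\geq\cL(\phi_j)$, Proposition \ref{P-known}(4) shows that $t_j\to\infty$. Let $u_t^j$, $0\leq t\leq t_j$, be the geodesic from $0$ to $\phi_j$. Then $\sup u^j_t=0$ and $E(u^j_t)=-t$. By convexity,
\[
\cL(u_t^j)\leq E_\cC(u_t^j)+t/j\leq-t+t/j .
\]
Regard the $u^j$ as quasi-psh functions of $(x,t+\sqrt{-1}s)$. A subsequence converges in $L^1_{loc}$ to a subgeodesic $u_t\leq0$, $t>0$. We may assume that $u_t^j\to u_t$ in $L^1(M)$ for almost every $t$. For these $t$ we have $u_t\in\cE^1$ and $\sup u_t=0$. Since $u_t$ is convex in $t$ and bounded above, it is nonincreasing in $t$, so these two properties hold for all $t$. The continuity of $\cL$ and the semicontinuity of $E_\cC$ give, for almost every $t$,
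\begin{equation}\label{E-limit}
\cL(u_t)\leq-t,\qquad \cL(u_t)\leq E_\cC(u_t).
\end{equation}
Such a $u_t$ is nonconstant, since $\sup u_t=0$ and $\cL(0)=0$. This proves (3).

Finally assume in addition that $\delta_\cC>1$. We derive a contradiction. By Theorem \ref{T-Bern} and \eqref{E-limit}, the limit $\lambda=\lim_{t\to\infty}\cL(u_t)/t$ exists and lies in $(-\infty,-1]$. For $\sigma\leq0$ put
\[
\psi_\sigma=\inf_{t>0}(u_t-t\sigma)\leq0 .
\]
The function $\psi_0$ is the decreasing limit of the $u_t$, so $\sup\psi_0=0$, and $\psi_\sigma\geq\psi_0$. By Kiselman's minimum principle each $\psi_\sigma$ is $\omega_0$-psh. The family is concave and nonincreasing in $\sigma$. By Legendre duality, $u_t=\sup_{\sigma\leq0}(\psi_\sigma+t\sigma)$.

Fix $\tau\in(\lambda,-1/2)$ and put $\eta=(1-1/\delta_\cC)/2>0$. For every $t$,
\[
\int_Me^{h_0-\psi_\tau}dV_0\geq e^{t\tau-\cL(u_t)} ,
\]
and the right hand side tends to infinity with $t$. So there is a divisor $D$ with $m:=\ell_D(\psi_\tau)\geq(1-\eta)A(D)$.

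The function $\sigma\mapsto\ell_D(\psi_\sigma)$ is convex and nondecreasing on $(-\infty,0]$, and it is bounded by $T(D)$. Let $a$ be a subgradient at $\tau$. Then
\[
\ell_D(\psi_\sigma)\geq m+a(\sigma-\tau),\qquad 0\leq a\leq2T(D)\leq2A(D)/\alpha .
\]
If $a=0$, then every $\psi_\sigma$ lies below $\psi^D_{m/2}$. So does $u_t$, which is impossible in $\cE^1$. Hence $a>0$.

With $x=m+a(\sigma-\tau)$ we have
\[
\psi_\sigma+t\sigma=\psi_\sigma+\frac ta\,x+t\Big(\tau-\frac ma\Big)\leq w^D_{t/a}+t\Big(\tau-\frac ma\Big).
\]
For $0\leq x\leq T(D)$ this follows from the definition of $w^D$. For $x<0$ it holds because $\psi_\sigma\leq0\leq w^D_{t/a}$. Take the supremum over $\sigma$ and apply \eqref{E-mono}, \eqref{E-ray} and \eqref{E-limit}. We get
\[
\lambda\leq\tau+\frac{S_\cC(D)-m}{a}\leq\tau-\frac{\eta A(D)}{a}\leq\tau-\frac{\eta\alpha}{2}.
\]
Letting $\tau$ decrease to $\lambda$ gives a contradiction. This completes the proof of (2).
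\end{proof}

\end{document}
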